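\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Maximal Tori and the Genus over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\textit{How much of a simple algebraic group can be recovered from the list of its maximal tori?} Over suitably constructed large fields, very little can. In this paper we show that over any function field of dimension at least two in characteristic zero, whatever its field of constants, the tori recover the Tits algebras of the group. We also show that invariants of higher degree behave differently.

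All fields in this paper have characteristic zero. A \textbf{function field of dimension $d$} is a finitely generated extension of transcendence degree $d$ of some field $k$. A \textbf{simple group} is an absolutely almost simple, simply connected algebraic group. The \textbf{genus} of a simple $K$-group $G$ is the set
$$\Gen(G)=\left\{\parbox{3.9in}{Isomorphism classes of simple $K$-groups with the same root system as $G$ and the same maximal $K$-tori up to isomorphism}\right\}.$$
For a division algebra, associative or octonion, one defines the genus in the same way using maximal subfields.

Prasad and Rapinchuk asked in (\cite{PR}, 5.4) when a quaternion algebra is determined by its maximal subfields. Garibaldi and Saltman \cite{GS} record a field over which it is not, and Meyer \cite{Me} constructs a quaternion algebra of infinite genus. Over a finitely generated field the genus of a division algebra is finite \cite{CRR1}, and the same is conjectured for every simple group (\cite{RR}, \S8). The known cases of this conjecture \cite{CRR2,Ra} are proved by comparing ramification. That method cannot separate two groups whose invariants differ by an unramified class. Our main result does so for the invariants of degree two, in every type, inner or outer.

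Recall that each character $\chi$ of the center of $G$ has a field of definition $K_\chi$ and a \textbf{Tits algebra} $\beta_G(\chi)\in\Br(K_\chi)$.

\vspace{0.5pc}
\noindent\textbf{Theorem A.} \textit{Let $K$ be a function field of dimension at least $2$, let $G$ be a simple $K$-group, and let $G'\in\Gen(G)$. Then there is a Galois equivariant isomorphism $\omega$ from the Dynkin diagram of $G$ to that of $G'$ such that, for every $\chi$, the classes $\beta_G(\chi)$ and $\beta_{G'}(\omega\chi)$ generate the same subgroup of $\Br(K_\chi)$.}
\vspace{0.5pc}

This applies to every finitely generated field of transcendence degree at least $2$ over $\Q$. It is false over number fields (\cite{PR}, 6.5). It implies that a group of inner type other than $A_n$ has only strongly inner twists in its genus. It also implies that every spinor group over the function field of a $p$-adic surface, $p$ odd, has finite genus; for forms of even dimension, \cite{Ra} needs the form to be isotropic and of dimension at least $10$.

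The proof rests on a Hilbert irreducibility theorem for Brauer classes (Theorem \ref{special}). The closest earlier result is due to Krashen and Lieblich \cite{KL}, who show that splitting fields of transcendence degree at most $3$ determine the subgroup generated by a Brauer class. Here the splitting fields must be finite over $K$ and must come from tori. We control Picard groups at a rational parameter by the method of Terasoma, Serre and Andr\'e \cite{Te,Se,An}, and we use generic tori as in \cite{PR}.

In Section 4 we turn to invariants of higher degree. For a number field $k$, the genus of a group of type $G_2$ is known to be trivial over $k(x)$ and finite over $k(x_1,\dots,x_n)$ \cite{CRR2}. In the next theorem $k$ is arbitrary, and the group need not be defined over $k$.

\vspace{0.5pc}
\noindent\textbf{Theorem B.} \textit{Let $K=k(x_1,\dots,x_n)$ with $n\ge4$. Then every octonion division algebra over $K$ is determined by its maximal subfields, and every $K$-group of type $G_2$ has trivial genus.}
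\vspace{0.5pc}

For octonion algebras some lower bound on $n$ is necessary, by the following theorem.

\vspace{0.5pc}
\noindent\textbf{Theorem C.} \textit{Let $d\ge1$ and $2^{n-1}\ge\binom{2d+1}{d}+d$. There is a field $F$ carrying infinitely many nonisometric anisotropic $n$-fold Pfister forms which have the same splitting fields of transcendence degree at most $d$. In particular, there is an octonion division algebra of infinite genus over a rational function field $F(x)$.}
\vspace{0.5pc}

So the theorem of Krashen and Lieblich has no analogue for symbols with a bound independent of their degree. The earlier constructions \cite{GS,Me,BGL} treat only finite extensions of the field being constructed.

We do not settle the finiteness conjecture, and Theorem A says nothing in dimension one. The octonion algebras in Theorem C share their maximal subfields; we do not claim that their automorphism groups share all maximal tori.

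\section{Background on Tits algebras and hyperplane sections}

We use the following notation:
\begin{itemize}
\item $\Br(V)=H^2(V,\Gm)$. If $V$ is a smooth connected variety, this is a torsion group and it injects into the Brauer group of the function field.
\item $\pf{a_1,\dots,a_n}=\bigotimes_i\langle1,-a_i\rangle$. A field \textbf{splits} a Pfister form if the form is hyperbolic, or equivalently isotropic, over that field.
\item $F(\varphi)$ is the function field of the quadric $\varphi=0$.
\end{itemize}
By the subform theorem, if an anisotropic $n$-fold Pfister form is split by the function field of an $n$-fold Pfister form $\varphi$, or of a Pfister neighbor of $\varphi$, then it is isometric to $\varphi$ (\cite{Lam}, X.4). Octonion algebras and groups of type $G_2$ are classified by $3$-fold Pfister forms, and these by their symbols in $H^3(F,\Z/2)$. For this and for Tits algebras, see \cite{KMRT}.

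Every nontrivial character $\chi$ of the center of a simple group is the restriction of exactly one Weyl orbit of minuscule weights. The dominant member of this orbit is a fundamental weight. We shall need four results from the literature.

\begin{thm}[Merkurjev--Tignol \cite{MT}]\label{mt} Let
\begin{enumerate}
\item $G$ be a simple $K$-group,
\item $\chi$ be a nontrivial character of its center, defined over $K$, and
\item $\mathcal F_\chi$ be the variety of maximal parabolic subgroups attached to the minuscule weight of $\chi$.
\end{enumerate}
Then the kernel of $\Br(K)\to\Br(K(\mathcal F_\chi))$ is generated by $\beta_G(\chi)$.
\end{thm}

\begin{thm}[\cite{GM}, Part II, 1.2]\label{gm} Let
\begin{enumerate}
\item $V$ be a smooth complex variety of pure dimension $d+1$ with a quasi-finite map to a projective space, and
\item $Y$ be the preimage of a general hyperplane.
\end{enumerate}
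Then $H_i(V,Y;\Z)=0$ for $i\le d$.
\end{thm}

The next statement holds because the Radon transform is an equivalence on perverse sheaves modulo constant ones, and so preserves simple objects.

\begin{thm}[Brylinski \cite{Br}]\label{radon} Let
\begin{enumerate}
\item $P\subset\PP^M$ be a smooth connected complex projective threefold, and
\item $\mathcal L$ be an irreducible local system on a dense Zariski open subset of $P$.
\end{enumerate}
Then, over a dense open set of hyperplanes $H$, the intersection cohomology groups $IH^2(P\cap H,\mathcal L)$ form a local system with at most one nonconstant composition factor.
\end{thm}

\begin{thm}[\cite{Se}, 10.6; \cite{Te}]\label{serre} Let
\begin{enumerate}
\item $B$ be a dense open subset of an affine space over a finitely generated field $k_0$, and
\item $\rho$ be a continuous $\ell$-adic representation of $\pi_1(B)$.
\end{enumerate}
Then some $b\in B(k_0)$ has a decomposition group with the same image under $\rho$ as $\pi_1(B)$.
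\end{thm}

\section{Construction of a torus which detects the Tits algebras}

This section contains the proof of Theorem A. The main tool is Proposition \ref{slice}, which finds a rational function whose graph loses no Brauer classes. We first reduce that property to topology.

\begin{lem}\label{hodge} Let $k\subset\C$, and let $Y\subset V$ be smooth $k$-varieties such that
\begin{enumerate}
\item $H_i(V(\C),Y(\C);\Z)=0$ for $i\le2$, and
\item the first Chern class of every line bundle on $Y_\C$ lies in the image of $H^2(V(\C),\Q)\to H^2(Y(\C),\Q)$.
\end{enumerate}
Then $\Br(V)\to\Br(Y)$ is injective.
\end{lem}

\begin{proof}
We first work over $\C$. By (1), restriction with any constant coefficients is bijective on $H^0$ and $H^1$ and injective on $H^2$. With integer coefficients its cokernel on $H^2$ is torsion free.

For a smooth variety $V$ there is a functorial exact sequence
$$0\to\frac{\OO(V)^\times}{H^0(V,\C^\times)}\to H^1(V,\Z(1))\to\frac{H^1(V,\C)}{F^1}\to\Pic(V)\xrightarrow{c_1}H^2(V,\Z(1)),$$
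obtained from the exponential sequence of a smooth compactification. The image of $c_1$ consists of the integral classes lying in $W_2\cap F^1$ of $H^2(V,\C)$. Indeed, this holds rationally by the Lefschetz $(1,1)$ theorem, and the cokernel of $c_1$ is torsion free by the Kummer sequence.

Restriction is an isomorphism of mixed Hodge structures on $H^1$. It is therefore bijective on units and on the kernel of $c_1$. By (2) and torsion freeness, every first Chern class on $Y$ is the restriction of a unique integral class on $V$. That class lies in $W_2\cap F^1$, because morphisms of mixed Hodge structures are strict \cite{De}. Hence $\Pic(V)=\Pic(Y)$. The Kummer sequence and the injectivity on $H^2(-,\mu_n)$ now give
\begin{equation}\label{range}
H^i(V,\Gm)\to H^i(Y,\Gm)\text{ is bijective for $i\le1$ and injective for $i=2$.}
\end{equation}

Statement \eqref{range} descends from $\C$ to $\bar k$, by spreading out over a finitely generated $\bar k$-algebra and specializing at a $\bar k$-point. It says that the cone of $R\Gamma(V_{\bar k},\Gm)\to R\Gamma(Y_{\bar k},\Gm)$ has no cohomology in degrees at most $1$. The same is then true of the Galois hypercohomology of this cone, so \eqref{range} holds over $k$.
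\end{proof}

\begin{prop}\label{slice} Let
\begin{enumerate}
\item $k_0$ be a finitely generated field,
\item $X$ be a smooth projective geometrically integral $k_0$-variety of dimension $d\ge2$, and
\item $V$ be a finite \'etale cover of a dense open subset $\Omega\subset X\times\A^1$.
\end{enumerate}
Then there are a dense open $X_0\subset X$ and a function $t\in\OO(X_0)$ with the following property. Let $V_0\subset V$ be the preimage of $X_0$, and let $Y\subset V_0$ be the preimage of the graph of $t$. For every field extension $k/k_0$,
\begin{enumerate}
\item $Y_k\to V_{0,k}$ is bijective on connected components, and
\item $\Br(V_{0,k})\to\Br(Y_k)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an embedding $k_0\subset\C$. By a limit argument it suffices to treat finitely generated $k$, and these embed in $\C$ over $k_0$. So it suffices to make $Y\subset V_0$ satisfy the two hypotheses of Lemma \ref{hodge}.

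Let $A$ be a very ample line bundle on $X$ and let $y$ be the coordinate on $\A^1$. We shall take $t=f_1/f_0$ and $X_0=\{f_0\ne0\}$, where $f_0,f_1\in H^0(X,A^m)$. Fix $f_0\neq 0$ and complete it to a basis $f_0,s_1,\dots,s_M$. The map
$$(y,s_1/f_0,\dots,s_M/f_0):V_0\to\A^{M+1}$$
is quasi-finite, and as $f_1$ varies, the equation $y=f_1/f_0$ runs through a dense open set of hyperplanes. By Theorem \ref{gm}, a general $f_1$ gives $H_i(V_0,Y;\Z)=0$ for $i\le d$. An algebraic family of pairs of varieties is topologically locally trivial over a dense open subset of its base, so this vanishing holds for a dense open set of pairs $(f_0,f_1)$. If $d\ge3$, it implies both hypotheses and we are done.

Now let $d=2$. It remains to arrange hypothesis (2). This hypothesis descends along finite \'etale surjections, by pulling back and taking the trace. We may therefore assume that $V$ is a Galois cover of $\Omega$.

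\smallskip
\textit{Choice of the parameter.} Put $P=X\times\PP^1$ and $L_m=A^m\boxtimes\OO(1)$. Let $\overline V$ be the normalization of $P$ in $V$. Let $\widetilde V$ be an equivariant projective resolution of $\overline V$ containing $V$, with its map $g:\widetilde V\to P$. The equations $f_0y=f_1$ give all the divisors $H\in|L_m|$. For $(f_0,f_1)$ in a dense open set $B$, the preimage $\overline Y_H\subset\overline V$ is a normal surface and $\widetilde Y_H=g^{-1}(H)$ is a resolution of it. Shrink $B$ so that the homological vanishing above holds on it, and so that all the cohomology groups used below form local systems on it.

Apply Theorem \ref{serre} to $H^2(\widetilde Y_H,\Q_\ell(1))$, and let $H$ correspond to the resulting point of $B(k_0)$. A divisor class on $\widetilde Y_{H,\C}$ is fixed by an open subgroup of the Galois group of $k_0$. It therefore has a finite orbit under $\pi_1(B)$, and so under the geometric monodromy. By the theorem of the fixed part (\cite{De}, 4.1), applied on a finite cover of $B$, all classes in this orbit are Hodge classes. Hence
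\begin{equation}\label{stable}
\text{the span of the divisor classes in $H^2(\widetilde Y_H,\C)$ is monodromy stable.}
\end{equation}
We show that \eqref{stable} implies hypothesis (2), provided $m$ was chosen large.

From now on we work over $\C$, one component of $V$ at a time. So $V\to\Omega$ is connected and Galois, with group $\Gamma$. Let $X'$ be the normalization of $X$ in the algebraic closure of $\C(X)$ in $\C(V)$. Let $\Gamma_0$ be the normal subgroup of $\Gamma$ fixing $\C(X')$. Given a line bundle $N$ on $Y$, we decompose $c_1(N)\in H^2(Y,\C)$ under $\Gamma$ and show that each part comes from $V$.

\smallskip
\textit{The part fixed by $\Gamma_0$.} This part is a multiple of the class of the norm of $N$, which is a line bundle on $Y/\Gamma_0$. The smooth variety $V/\Gamma_0$ is open in $X'\times\A^1$, and $Y/\Gamma_0$ projects isomorphically onto an open subset of the smooth locus of $X'$. Extend the norm to that smooth locus and pull it back to $V$.

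\smallskip
\textit{The other parts.} Let $\rho$ be an irreducible representation of $\Gamma$ which is nontrivial on $\Gamma_0$. Since $\Gamma_0$ is normal, $\rho^{\Gamma_0}=0$. The space $IH^2(\overline Y_H,\C)$ is the quotient of $H^2(\widetilde Y_H,\C)$ by the classes of the exceptional curves. These curves miss $Y$, so restriction to $Y$ factors through this quotient. Put
$$I_\rho=\Hom_\Gamma(\rho,IH^2(\overline Y_H,\C)).$$
This is the intersection cohomology of $H$ with coefficients in the irreducible local system on $\Omega$ attached to $\rho$. Its monodromy is semisimple (\cite{De}, 4.2). By Theorem \ref{radon}, $I_\rho=I_\rho^0\oplus I_\rho^1$, where $I_\rho^0$ is constant and $I_\rho^1$ is irreducible or zero.

The total space of the family of all $\widetilde Y_H$ is a projective bundle over $\widetilde V$. By the global invariant cycle theorem (\cite{De}, 4.1), $I_\rho^0$ therefore comes from $H^2(\widetilde V,\C)$. In particular its dimension is bounded independently of $m$.

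We claim that the $(2,0)$ part of $I_\rho$ has dimension tending to infinity with $m$. Let $\mathcal M=\Hom_\Gamma(\rho,g_*\omega_{\widetilde V})$, a coherent sheaf of positive rank on $P$. By adjunction, that dimension is at least
$$h^0(P,\mathcal M\otimes L_m)-h^0(P,\mathcal M).$$
Let $C$ be the generic fiber of $\widetilde V\to X$. The space $H^1(C,\omega_C)$ is dual to $H^0(C,\OO)=\C(X')$, on which $\Gamma_0$ acts trivially. So the restriction of $\mathcal M$ to the generic fiber $\PP^1$ of $P\to X$ has no $H^1$, and is a nonzero sum of line bundles of degree at least $-1$. Thus the direct image of $\mathcal M\otimes\OO(1)$ on $X$ has positive rank. The claim follows because $A$ is ample.

For large $m$, then, $I_\rho^1$ is irreducible and $I_\rho/I_\rho^0$ is not entirely of type $(1,1)$. By \eqref{stable}, the divisor classes give a monodromy stable subspace of this quotient which is of type $(1,1)$. That subspace must be zero. So the $\rho$-part of every divisor class lies in $I^0_\rho$, and its restriction to $Y$ comes from $V$. Since $N$ extends to $\widetilde Y_H$, this proves hypothesis (2).
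\end{proof}

The function $t$ is an element of $k(X)$, so Proposition \ref{slice} is a statement about rational points of the affine line over that field. We now iterate it.

\begin{thm}\label{special} Let
\begin{enumerate}
\item $K$ be a function field of dimension at least $2$,
\item $Z_1,\dots,Z_r$ be connected finite \'etale covers of a dense open subset $U\subset\A^N_K$, and
\item $S_i\subset\Br(Z_i)$ be finite sets of nonzero classes.
\end{enumerate}
Then there is a point $t\in U(K)$ such that, for every $i$,
\begin{enumerate}
\item the fiber $Z_{i,t}$ is the spectrum of a field, and
\item every class in $S_i$ is nonzero in $\Br(Z_{i,t})$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $N=1$. Replacing $k$ by its algebraic closure in $K$, write $K=k(X)$ with $X$ smooth, projective and geometrically integral. Spread $\coprod Z_i$ and the given classes out to a finite \'etale cover $V$ of an open subset of $X\times\A^1$. These data are defined over a finitely generated subfield $k_0$ of $k$. Take $t$ from Proposition \ref{slice}. The fibers $Z_{i,t}$ are the generic points of the components of the smooth variety $Y_k$, and both conclusions follow.

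For $N>1$, apply this case over $K(y_1,\dots,y_{N-1})$ to specialize $y_N$ to a rational function of the other coordinates. Spread the resulting fields and classes out over a dense open subset of $\A^{N-1}_K$, and use induction.
\end{proof}

In particular, a Brauer class on a smooth $K$-variety is zero as soon as it vanishes at all closed points.

\begin{proof}[Proof of Theorem A]
Let $U$ be the set of regular semisimple elements in the Lie algebra of $G$, and let $T_x$ be the centralizer in $G$ of $x\in U$. The character groups of the $T_x$ form a local system on $U$ whose geometric monodromy group is the Weyl group $W$. Let $Z\to U$ be the connected Galois cover corresponding to the kernel of its monodromy.

For each nontrivial character $\chi$ of the center, let $Z_\chi$ be the $K_\chi$-variety of pairs $(x,\lambda)$, where $x\in U$ and $\lambda$ is a minuscule weight of $T_x$ restricting to $\chi$. It is finite \'etale over $U$. Giving $\lambda$ is the same as giving a point of $\mathcal F_\chi$ whose Lie algebra contains $x$. So $Z_\chi$ is open in a vector bundle over $\mathcal F_\chi$. It is therefore connected, and by Theorem \ref{mt},
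\begin{equation}\label{kernel}
\ker\big(\Br(K_\chi)\to\Br(Z_\chi)\big)=\langle\beta_G(\chi)\rangle.
\end{equation}
Let $S_\chi$ be the set of nonzero images in $\Br(Z_\chi)$ of the classes $\beta_{G'}(\chi')$ with $K_{\chi'}=K_\chi$. Apply Theorem \ref{special} to $Z$ and all the $(Z_\chi,S_\chi)$, and put $T=T_t$. Since $Z_t$ is connected, the image of the Galois group in $\Aut X_*(T)$ contains $W$. By hypothesis, $T$ is also a maximal torus of $G'$.

We check that the two coroot systems $\Phi,\Phi'\subset X_*(T)$ coincide. Both span $X_*(T)$, and $W\subset\Aut(\Phi')$. Choose an inner product invariant under $\Aut(\Phi')$, and hence under $W$. In the simply laced case, $\Phi$ and $\Phi'$ both consist of the shortest nonzero vectors of $X_*(T)$. In the other cases $\Aut(\Phi')$ is the Weyl group of $\Phi'$, so it equals $W$ by comparing orders. Then $\Phi$ and $\Phi'$ both consist of the primitive vectors negated by a reflection in $W$.

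The equality $\Phi=\Phi'$ induces a Galois equivariant isomorphism $\omega$ of Dynkin diagrams. Let $E$ be the residue field of $Z_{\chi,t}$. Over $E$ the torus $T$ has a minuscule weight restricting to $\omega\chi$ on the center of $G'$. So the flag variety $\mathcal F_{\omega\chi}$ of $G'$ has an $E$-point, and Theorem \ref{mt}, applied over $E$, shows that $E$ splits $\beta_{G'}(\omega\chi)$. By the choice of $t$, this class is already zero on $Z_\chi$. By \eqref{kernel},
$$\beta_{G'}(\omega\chi)\in\langle\beta_G(\chi)\rangle\qquad\text{for all }\chi.$$
Thus the product of the orders of all the Tits algebras of $G'$ is at most the corresponding product for $G$. By symmetry the two products are equal. Hence each $\beta_{G'}(\omega\chi)$ generates $\langle\beta_G(\chi)\rangle$.
\end{proof}

\begin{cor} Let $G$ be a simple group over a function field $K$ of dimension at least $2$.
\begin{enumerate}
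\item If $G$ is of inner type other than $A_n$, then every member of $\Gen(G)$ is the twist of $G$ by a class in $H^1(K,G)$.
\item If $G=\Spin(q)$ for a quadratic form $q$ of dimension at least $5$, then every member of $\Gen(G)$ is the spinor group of a quadratic form.
\item In case (2), if $K$ is the function field of a surface over a $p$-adic field with $p$ odd, then $\Gen(G)$ is finite.
\end{enumerate}
\end{cor}

\begin{proof}
Let $G'\in\Gen(G)$. Since $\omega$ is equivariant, $G'$ is an inner form of $G$.

(1) Let $\mu$ be the center of $G$. Here $\beta_G$ and $\beta_{G'}\circ\omega$ are homomorphisms from the character group of $\mu$ to $\Br(K)$. If that group has exponent at most $2$, they are equal. Otherwise it is cyclic of order $3$ or $4$, and they agree up to sign. The sign is induced by a diagram automorphism, so we may change $\omega$ to make them equal. The class of $G'$ in $H^1(K,G/\mu)$ then has trivial image in $H^2(K,\mu)$, and lifts to $H^1(K,G)$.

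(2) In odd dimension every form of $G$ is a spinor group. In even dimension, a form is a spinor group exactly when the character $\chi$ of a vector representation is defined over $K$ and has trivial Tits algebra (\cite{KMRT}, \S\S26--27). Theorem A carries this property from $\chi$ to $\omega\chi$.

(3) Choose a smooth model of $K$ on which $G$ has good reduction at every prime divisor. By (\cite{Ra}, Theorem 1.5), so does every member of $\Gen(G)$. By (\cite{Ra}, Theorem 1.4), only finitely many spinor groups of a given rank have this property.
\end{proof}

\section{Octonion algebras and Pfister forms}

Groups of type $G_2$ have no Tits algebras, which leads to the next question: do maximal tori also recover invariants of degree three and higher? We begin with a case where Theorem A, applied to residue fields, shows that they do.

Call two $3$-fold Pfister forms over $K$ \textbf{weakly isomorphic} if each field $K(\sqrt a)$, $a\in K^\times$, splits both or neither. We allow $a$ to be a square. Since $K(\sqrt a)$ splits $\langle1\rangle\perp\varphi'$ exactly when $\varphi'$ represents $-a$, this means that the pure parts represent the same elements. The relation is therefore preserved by completion at a discrete valuation $v$, because $K$ is dense in $K_v$ and the nonzero squares of $K_v$ form an open set.

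\begin{proof}[Proof of Theorem B]
Octonion division algebras with the same maximal subfields have weakly isomorphic norm forms. So do two octonion algebras whose automorphism groups have the same maximal tori. Indeed, if a quadratic field $E$ splits one of the algebras, then its group contains the special unitary group of a hermitian form of rank $3$ over $E$. The diagonal torus of that subgroup is maximal and splits over $E$, so the other group splits over $E$ too. The case $E=K$ is clear.

It is thus enough to show that weakly isomorphic forms $\varphi,\psi$ over $K=k(x_1,\dots,x_n)$ are isometric. Let $\xi\in H^3(K,\Z/2)$ be the difference of their symbols.

Let $v$ be the valuation of a prime divisor of $\PP^n$, with residue field $\kappa$. We claim that $\varphi$ and $\psi$ have the same residue in $H^2(\kappa,\Z/2)$. We may suppose that the residue of $\varphi$ is nonzero. Then $\varphi=\pf{u_1,u_2,\pi}$, with $u_1,u_2$ units and $\pi$ a uniformizer. This form is anisotropic over $K_v$ and is split by $K_v(\sqrt\pi)$. The same then holds for $\psi$. A totally ramified extension kills no nonzero unramified class, so the residue of $\psi$ is nonzero too.

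For a unit $a$, the field $K_v(\sqrt a)$ splits $\varphi$ exactly when $\kappa(\sqrt{\bar a})$ splits its residue $(\bar u_1,\bar u_2)$, and likewise for $\psi$. So the two residues are quaternion division algebras with the same maximal subfields. As $\kappa$ has dimension $n-1\ge2$ over $k$, they are isomorphic by Theorem A. This proves the claim. Hence $\xi$ is unramified on $\PP^n$ and comes from $H^3(k,\Z/2)$ (\cite{GMS}, Part I, 10.1).

Choose a point of $\A^n(k)$ at which the slots of $\varphi$ and $\psi$ are regular and nonzero. Let $\varphi_0=\pf{a,b,c}$ and $\psi_0$ be the values of the two forms there, and let $w$ be the order of vanishing at that point. Over $K_w$ we have $\varphi\cong\varphi_0$ and $\psi\cong\psi_0$. Considering unramified extensions of $K_w$, we see that $\varphi_0$ and $\psi_0$ are weakly isomorphic over the residue field $k(z_1,\dots,z_{n-1})$.

Since $n\ge4$, we may adjoin to this field a square root of $c+az_1^2+bz_2^2-abz_3^2$. The result is purely transcendental over the function field of the neighbor $\langle1,-a,-b,ab,-c\rangle$ of $\varphi_0$. It splits $\varphi_0$, and hence $\psi_0$. So $\psi_0$ is hyperbolic or isometric to $\varphi_0$, and by symmetry $\varphi_0\cong\psi_0$. Thus $\xi$ vanishes over $K_w$. Since $H^3(k,\Z/2)$ injects into $H^3(K_w,\Z/2)$, we conclude that $\xi=0$.
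\end{proof}

For Theorem C we use a tower of fields, following \cite{GS,Me}. In those towers each step is the function field of a quadric. That step is not available here, because we must make a form isotropic over a function field while enlarging only the constants. We use instead a variety of isotropic vectors of bounded degree.

\begin{prop}\label{witness} Let
\begin{enumerate}
\item $L/F$ be a function field of dimension at most $d$, where $d\ge1$,
\item $\varphi,\psi$ be quadratic forms over $F$ of dimension $2r$ and trivial discriminant, where $r\ge M+d$ and $M=\binom{2d+1}{d}$, and
\item $\varphi$ be hyperbolic over $L$.
\end{enumerate}
Then there is a smooth geometrically integral $F$-variety $\mathcal W$ such that
\begin{enumerate}
\item $\psi$ is isotropic over $L(\mathcal W)$, and
\item $\mathcal W$ has a point over every extension of $F$ over which $\psi$ is hyperbolic or isometric to $\varphi$.
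\end{enumerate}
\end{prop}

\begin{proof}
Adjoining variables to $L$ does not affect isotropy, so we may assume that $L$ has dimension exactly $d$. Choose a smooth projective model $V$ of $L$ on which a Lagrangian subspace of $\varphi_L$ extends to a subbundle $\Lambda\subset\varphi\otimes\OO_V$. Choose a very ample $\OO(1)$ such that $\Lambda(1)$ is globally generated, and put $R=\bigoplus_j H^0(V,\OO(j))$. Choose $t_0,\dots,t_d\in R_1$ with no common zero, so that $R$ is a finite module over $F[t_0,\dots,t_d]$. Write $\overline R=R\otimes_F\overline F$.

Let $e$ be a large integer and $D=(d+1)e+1$. Let $g_1,\dots,g_M\in R_{D-1}$ be the monomials of degree $d+1$ in $t_0^e,\dots,t_d^e$. Every monomial of degree at least $(2d+1)e$ in the $t_i$ is divisible by one of them. So for some $c$ independent of $e$,
\begin{equation}\label{ideal}
(g_1,\dots,g_M)\supset R_j\qquad\text{for }j\ge(2d+1)e+c.
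\end{equation}

Fix one of the two families of Lagrangian subspaces $\Pi$ of $\psi_{\overline F}$. It is Galois stable, since the discriminant is trivial. Inside the $F$-scheme
$$\{s\in\psi\otimes R_D\mid\psi(s)=0\},$$
let $\mathcal W$ be the open subscheme where, for some $\Pi$ in this family, the ideal generated by the inner products $\langle s,p\rangle$, $p\in\Pi$, contains $\overline R_{2D}$. For fixed $\Pi$ there are coordinates $s=(x,y)$ in which $\psi(s)=\sum x_iy_i$, and the condition says that $(x_1,\dots,x_r)\supset\overline R_{2D}$. This part of $\mathcal W$ is a vector bundle over an open subset of an affine space. The connected group $SO(\psi)$ permutes these parts transitively. So $\mathcal W$ is smooth and geometrically integral, provided it is nonempty. Its generic point is a nonzero isotropic vector, which gives (1).

The construction commutes with extension of $F$. To prove (2), and with it nonemptiness, it therefore suffices to find an $F$-point, for either family and all large $e$, when $\psi=\varphi$ and when $\psi$ is hyperbolic. We treat the first case. The second is the same with $\Lambda$ constant.

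Since $r-M+1>d$, general sections $\sigma_1,\dots,\sigma_M$ of $\Lambda(1)$ are everywhere independent. They define a subbundle $\Sigma\subset\Lambda$. The variety $\PP(\Sigma)$ has dimension $d+M-1$ and maps to the quadric of $\varphi$, in which $\PP(\Pi)$ has codimension $r-1$. By Kleiman's transversality theorem, the preimage of $\PP(\Pi)$ is finite for a general $\Pi$. Fix such a $\Pi$, with basis $p_1,\dots,p_r$. Let $\mathfrak a\subset\overline R$ be generated by the $M\times M$ minors of the matrix $(\langle\sigma_i,p_j\rangle)$. It defines a finite scheme $S$, supported at the points $z$ with $\Sigma_z\cap\Pi\ne0$. At each of these points the intersection is a line. None of these choices depends on $e$.

Let $g'_1,\dots,g'_M$ be a general $F$-basis of the span of the $g_i$, and put $s=\sum g_i'\sigma_i$. This vector is isotropic. The $g_i$ have no common zero, so $s(z)\notin\Pi$ for $z\in S$. In other words, the elements $x_j=\langle s,p_j\rangle$ have no common zero on $S$. Let $J$ be the ideal they generate.

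By Cramer's rule, $J$ contains $\mathfrak a\cdot(g_1,\dots,g_M)$. The ideal $\mathfrak a$ is generated in degree $M$, so \eqref{ideal} gives $J\supset\mathfrak a_{2D}$ for large $e$. Also $(\overline R/\mathfrak a)_j=H^0(S,\OO(j))$ for all $j\ge D$ when $e$ is large, so $J_{2D}$ surjects onto $(\overline R/\mathfrak a)_{2D}$. Hence $J\supset\overline R_{2D}$, and $s\in\mathcal W(F)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $F_0=\Q(a_1,\dots,a_{n-1},b_1,b_2,\dots)$ be a rational function field. Let $\mathcal B$ be the infinite group of square classes generated by the $b_i$, and put $\varphi_b=\pf{a_1,\dots,a_{n-1},b}$ for $b\in\mathcal B$. Over any extension of $F_0$, the forms $\varphi_b$ and $\varphi_c$ are isometric exactly when $\varphi_{bc}$ is hyperbolic. Call an extension \textbf{faithful} if every $\varphi_b$ with $b\ne1$ is anisotropic over it. The field $F_0$ is faithful by Springer's theorem, and the union of a chain of faithful fields is faithful.

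Suppose that a faithful field $F_i$ has been constructed. Consider the triples $(L,b,c)$, where $b\ne c$ are nontrivial elements of $\mathcal B$, and $L/F_i$ is a function field of dimension at most $d$ which splits $\varphi_b$. For each triple, let $\mathcal W$ be given by Proposition \ref{witness} with $\varphi=\varphi_b$ and $\psi=\varphi_c$.

We claim that if $E\supset F_i$ is faithful, then so is $E(\mathcal W)$. The variety $\mathcal W$ has points over both $E(\varphi_c)$ and $E(\varphi_{bc})$. Any $f\ne1$ in $\mathcal B$ differs from $c$ or from $bc$, so by the subform theorem $\varphi_f$ is anisotropic over one of these two fields, say $E'$. Since $\mathcal W$ has a smooth $E'$-point, $\varphi_f$ is anisotropic over $E'(\mathcal W)$, and hence over $E(\mathcal W)$. This proves the claim.

Well-order the isomorphism classes of triples, and adjoin the function fields of their varieties one after another, taking unions at limit stages. This gives a faithful field $F_{i+1}$. Let $F=\bigcup_iF_i$. It is faithful, so the forms $\varphi_b$ with $b\ne1$ are anisotropic and pairwise nonisometric over $F$.

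Suppose that an extension $L/F$ of transcendence degree at most $d$ splits one of them, say $\varphi_b$. Let $v$ be an isotropic vector over $L$. The ideal of relations among its coordinates is defined over some $F_i$. Then $L_i=F_i(v)$ has dimension at most $d$ over $F_i$, is linearly disjoint from $F$ over $F_i$, and splits $\varphi_b$. For every $c\ne1,b$, the field $L$ therefore contains the field $L_i(\mathcal W)$ attached to $(L_i,b,c)$, and so splits $\varphi_c$. This proves the first assertion.

Finally, take $d=1$ and $n=3$, which satisfy the numerical hypothesis. The forms $\varphi_b$ with $b\neq1$ remain anisotropic and distinct over $F(x)$, and they are split by the same quadratic extensions of $F(x)$. They are thus the norm forms of infinitely many octonion division algebras with the same maximal subfields.
\end{proof}

\end{document}
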